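\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\def\eps{\varepsilon}
\def\xR{\mathbf{R}}
\def\xZ{\mathbf{Z}}
\def\cC{\mathcal{C}}
\def\cQ{\mathcal{Q}}
\def\bT{\mathbb{T}}
\def\by{\mathbf{y}}
\def\bk{\mathbf{k}}

\title[Concentration near rough sets]{Concentration of Laplace quasimodes near rough sets and stabilization of weakly damped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq and Zuily bounded the $L^2$ mass of a quasimode of the Laplacian in the $\alpha h^{1/2}$-neighborhood of a smooth submanifold. We show that their bounds hold for every $C^1$ submanifold of codimension at least three, and in codimensions one and two as soon as the tangent spaces are Dini continuous. For an arbitrary set, we bound the best constant from above and from below by powers of the density of the neighborhood in geodesic tubes, uniformly in $h$. This characterizes the sets near which a power bound holds, and gives decay rates for waves whose damping vanishes on a fractal.
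\end{abstract}
\maketitle

\section{Notations and main results}

Throughout, $(M,g)$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n\geq2$, with Laplacian $\Delta_g$, distance $d$ and volume $|\cdot|$. For a nonempty set $\Sigma\subset M$ we put $N_\delta=N_\delta(\Sigma)=\{p: d(p,\Sigma)<\delta\}$. For a measurable set $E$ and $0<h\leq1$, we call $\cC_h(E)$ the smallest constant such that
\begin{equation}\label{defC}
\|\psi\|_{L^2(E)}\leq \cC_h(E)\Big(\|\psi\|_{L^2(M)}+\frac1h\|(h^2\Delta_g+1)\psi\|_{L^2(M)}\Big),\qquad \psi\in H^2(M).
\end{equation}

We ask what must be assumed on $\Sigma$ to prevent quasimodes from concentrating in $N_{\alpha h^{1/2}}$ for small $\alpha$. For a \emph{smooth} submanifold of codimension $m$, Burq--Zuily \cite[Theorem 1.1]{BZ} proved that $\cC_h(N_{\alpha h^{1/2}})\leq C\mu_m(\alpha)$, where
$$\mu_1(\alpha)=\alpha^{1/2},\qquad \mu_2(\alpha)=\alpha\sqrt{\log(e/\alpha)},\qquad \mu_m(\alpha)=\alpha\quad(m\geq3).$$
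(For $m=2$ they state $\alpha|\log\alpha|$, but their proof gives the square root.) There are $L^p$ versions by Krupchyk \cite{Kr} and Tacy \cite{Ta}. The choice $\alpha=h^{1/2}$ corresponds to the $L^2$ restriction estimates of Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu}. For these, Wang--Zhang \cite{WZ} recently showed that the logarithm can be removed in the analytic category, but not in the smooth one. The functions $\mu_m$ therefore cannot be improved in general, and what remains to be improved is the hypothesis on $\Sigma$. In this direction, the restriction estimates are known for $C^{2,1}$ submanifolds by the work of Blair \cite{Bl}, and for $C^{1,1}$ hypersurfaces of Euclidean space by Galkowski--Smith \cite{GS}. Restrictions to fractal measures are studied by Eswarathasan--Pramanik \cite{EP} and, on surfaces, by Gao--Miao--Xi \cite{GMX}.

Let $\Sigma$ be a compact subset of an embedded $C^1$ submanifold. By a \emph{modulus} of $\Sigma$ we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,1]$, vanishing exactly at $0$, such that near each point of $\Sigma$ the submanifold is, in a smooth chart, the graph of a map $F$ with $|DF(x)-DF(y)|\leq C\omega(|x-y|)$. A modulus always exists, and the property does not depend on the charts.

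\begin{thm}\label{main}
Let $\Sigma$ be a compact subset of a $C^1$ submanifold of dimension $k\in\{1,\dots,n-1\}$, let $m=n-k$, and let $\omega$ be a modulus of $\Sigma$. There are $A,C>0$ such that for all $\alpha,h\in(0,1]$,
\begin{equation}\label{mainest}
\cC_h(N_{\alpha h^{1/2}})\leq C\mu_m(\alpha)\Lambda(\alpha,h),\qquad
\Lambda(\alpha,h)=\begin{cases}1&\text{if } m\geq3,\\[2pt]
\exp\Big(A\displaystyle\int_{\alpha h^{1/2}}^{h^{1/2}}\omega(s)\frac{ds}s\Big)&\text{if } m=1,2.\end{cases}
\end{equation}
In particular the Burq--Zuily bound holds without loss for every $C^1$ submanifold if $m\geq3$, and under the Dini condition $\int_0^1\omega(s)\,ds/s<\infty$ if $m=1,2$.
\end{thm}

\begin{rema}
The Dini condition holds in every class $C^{1,s}$, $s>0$. Without it, we still have, since $\omega(s)\to0$ as $s\to0$,
\begin{equation}\label{slow}
\exp\Big(A\int_{s_1}^{s_2}\omega(s)\frac{ds}s\Big)\leq C_\eps\Big(\frac{s_2}{s_1}\Big)^\eps,\qquad 0<s_1\leq s_2\leq1,\quad \eps>0.
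\end{equation}
So $\Lambda\leq C_\eps\alpha^{-\eps}$ uniformly in $h$. Moreover $\Lambda\to1$ as $h\to0$ with $\alpha$ fixed.
\end{rema}

\begin{coro}\label{restr}
Let $\Sigma$ be as in Theorem \ref{main}, with its $k$-dimensional measure. If $-\Delta_g\varphi=\lambda^2\varphi$, $\lambda\geq2$ and $\|\varphi\|_{L^2(M)}=1$, then $\|\varphi\|_{L^2(\Sigma)}\leq C\lambda^{(m-1)/2}$ when $m\geq3$. Under the Dini condition, $\|\varphi\|_{L^2(\Sigma)}$ is at most $C\lambda^{1/2}\sqrt{\log\lambda}$ when $m=2$, and at most $C\lambda^{1/4}$ when $m=1$. Without this condition, the last two bounds hold up to a factor $C_\eps\lambda^\eps$.
\end{coro}

For $k=1$ or $k<(n-1)/2$, the corollary also follows from Schur's test and the size of the spectral kernel. For the other values of $k$ one has to use its oscillation along $\Sigma$.

We turn to sets with no regularity at all. Let $\varrho_0$ be one tenth of the injectivity radius. A \emph{tube of radius $r$} is a set $N_r(\gamma)$, where $\gamma$ is a geodesic segment of length $\varrho_0$. The maximal density of $E$ in these tubes is
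$$\Theta_r(E)=\sup_\gamma\ r^{1-n}\,|E\cap N_r(\gamma)|,\qquad 0<r\leq1 .$$

\begin{thm}\label{sets}
For each $\eps>0$ there are $c,C_\eps>0$, depending only on $(M,g)$ and $\eps$, such that for every nonempty $\Sigma\subset M$ and all $\alpha,h\in(0,1]$,
\begin{equation}\label{twosided}
c\,\theta^{\frac12}\leq\cC_h(N_{\alpha h^{1/2}})\leq C_\eps\,\alpha^{-\eps}\,\theta^{\frac1{n+1}},\qquad \theta=\Theta_{h^{1/2}}(N_{\alpha h^{1/2}}).
\end{equation}
\end{thm}

\begin{rema}
The upper bound is modeled on a weighted inequality of Carbery--Iliopoulou--Wang \cite{CIW} for the Euclidean extension operator. They derive it from the refined decoupling of \cite{GIOW}, a variable coefficient version of which is in \cite{ILX}. Those estimates lose a factor $h^{-\eps}$, so they give nothing when $\alpha$ is fixed and $h\to0$. The next two results need a loss that is independent of $h$.
\end{rema}

\begin{coro}\label{charac}
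For a nonempty set $\Sigma\subset M$, the following are equivalent.
\begin{itemize}
\item[(a)] There are $C,\sigma>0$ with $\cC_h(N_{\alpha h^{1/2}})\leq C\alpha^\sigma$ for all $\alpha,h\in(0,1]$.
\item[(b)] There are $C,\sigma'>0$ with $\Theta_r(N_{\alpha r})\leq C\alpha^{\sigma'}$ for all $\alpha,r\in(0,1]$.
\end{itemize}
Suppose that, for some real $k<n$ and all $\alpha,r\in(0,1]$, the intersection of $\Sigma$ with any ball of radius $r$ can be covered by $C\alpha^{-k}$ balls of radius $\alpha r$. Then {\rm(a)} holds for every $\sigma<\frac{n-k}{n+1}$.
\end{coro}

The last assertion applies to all sets of Assouad dimension less than $n$, that is, to all porous sets \cite{Lu}. Examples are compact Lipschitz submanifolds and the von Koch curve.

As in \cite{BZ}, non-concentration has consequences for the damped wave equation
\begin{equation}\label{damped}
(\partial_t^2-\Delta_g+b\,\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
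\end{equation}
whose energy is $\mathcal E(t)=\|\nabla_gu(t)\|^2_{L^2}+\|\partial_tu(t)\|_{L^2}^2$. The rate found there for smooth submanifolds persists for all the sets above.

\begin{thm}\label{stab}
Let $\Sigma$ satisfy condition {\rm(b)}; for instance, let $\Sigma$ be porous. Let $b\in L^\infty(M)$ satisfy $b\geq c\,d(\cdot,\Sigma)^{2\kappa}$ with $c,\kappa>0$. Then the solutions of \eqref{damped} obey
$$\mathcal E(t)^{1/2}\leq C\,t^{-1/\kappa}\big(\|u_0\|_{H^2}+\|u_1\|_{H^1}\big),\qquad t>0.$$
\end{thm}

Let us discuss optimality. The powers of $\alpha$ in Theorem \ref{main} are attained on spheres \cite{BZ}. By \cite[Theorem 2]{WZ}, the bound $\lambda^{1/2}\sqrt{\log\lambda}$ of Corollary \ref{restr} is attained on some submanifolds of any prescribed finite smoothness, so the logarithm in $\mu_2$ is needed. Neither exponent of $\theta$ in \eqref{twosided} can be improved. Indeed, for a smooth hypersurface containing a geodesic segment we have $\theta\sim\alpha$ and $\cC_h\leq C\alpha^{1/2}$. For a point of the sphere and $\alpha=h^{1/2}$ we have $\theta\sim h^{(n+1)/2}$, while the zonal harmonics give $\cC_h\geq ch^{1/2}$. We do not know whether $\Lambda$ in \eqref{mainest} or $\alpha^{-\eps}$ in \eqref{twosided} is necessary. Nor do we claim that the exponent $\frac{n-k}{n+1}$ is sharp; for the flat metric and $\alpha=h^{1/2}$, a better one follows from Du--Zhang \cite{DZ}.

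Section 2 derives the corollaries and Theorem \ref{stab} from the two concentration theorems, which are proved in Sections 3 and 4. The appendix contains the tools. The main one for Theorem \ref{main} is Theorem \ref{horm}, a version of H\"ormander's $L^2$ estimate for oscillatory integrals between $C^1$ graphs. Below, $\|\cdot\|$ is the $L^2$ norm or the $L^2$ operator norm, $1_E$ is the indicator of $E$, cubes have sides parallel to the axes, and $2Q$ is the concentric double of $Q$.

\section{From concentration to restriction and stabilization}

\subsection{Proof of Corollary \ref{restr} assuming Theorem \ref{main}}
Put $h=1/\lambda$. Interior elliptic estimates at scale $h$ give $|\varphi(p)|^2\leq Ch^{-n}\int_{B(p,h)}|\varphi|^2$. A ball of radius $h$ meets $\Sigma$ in a set of $k$-dimensional measure $O(h^k)$. Integrating over $p\in\Sigma$, we find
$$\|\varphi\|_{L^2(\Sigma)}\leq Ch^{-m/2}\|\varphi\|_{L^2(N_h)}\leq Ch^{-m/2}\cC_h(N_h).$$
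Now apply \eqref{mainest} with $\alpha=h^{1/2}$, and \eqref{slow}. \qed

\subsection{Proof of Corollary \ref{charac} assuming Theorem \ref{sets}}
Take $r=h^{1/2}$ in \eqref{twosided}. Then (a) implies (b) with $\sigma'=2\sigma$, and (b) implies (a) for every $\sigma<\sigma'/(n+1)$. Under the covering hypothesis, $N_{\alpha r}$ meets a ball of radius $2r$ in volume $O(\alpha^{n-k}r^n)$. A tube of radius $r$ is covered by $O(1/r)$ such balls, so (b) holds with $\sigma'=n-k$. \qed

\subsection{Proof of Theorem \ref{stab} assuming Corollary \ref{charac}}
We use the argument of \cite[Section 2]{BZ}. By (b), $\Sigma$ is not dense, so $b$ has a positive lower bound on some open set. By the Borichev--Tomilov theorem \cite{BT}, in the form \cite[Proposition 1.5]{LL}, the decay is then equivalent to
\begin{equation}\label{res}
\|\varphi\|\leq Ch^{-1-\kappa}\|f\|,\qquad f=(-h^2\Delta_g-1+ihb)\varphi,
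\end{equation}
for small $h$ and all $\varphi\in H^2(M)$. The imaginary part of $\langle f,\varphi\rangle$ gives $h\int b|\varphi|^2\leq\|f\|\|\varphi\|$. Outside $N_{\alpha h^{1/2}}$ we have $b\geq c\alpha^{2\kappa}h^\kappa$, and inside we use (a). Thus
$$\|\varphi\|\leq C\alpha^{-\kappa}\big(h^{-1-\kappa}\|f\|\|\varphi\|\big)^{1/2}+C\alpha^\sigma\big((1+\|b\|_{L^\infty})\|\varphi\|+h^{-1}\|f\|\big).$$
A small fixed value of $\alpha$ yields \eqref{res}. \qed

\section{Concentration near $C^1$ submanifolds (Proof of Theorem \ref{main})}

For an integer $j\geq1$, let $\Pi_j$ be the spectral projector of $\sqrt{-\Delta_g}$ on $[j-1,j)$. We reduce the theorem to an estimate for these projectors.

\begin{prop}\label{cluster}
Under the hypotheses of Theorem \ref{main}, there are $A,C>0$ such that
$$\|1_{N_{\alpha h^{1/2}}}\Pi_j\|\leq C\mu_m(\alpha)\Lambda(\alpha,h),\qquad h=1/j,\quad \alpha\in(0,1].$$
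\end{prop}

\subsection{Proof of Theorem \ref{main} assuming Proposition \ref{cluster}}
Fix $\alpha,h$ and put $\delta=\alpha h^{1/2}$, $B=\mu_m(\alpha)\Lambda(\alpha,h)$. For $j\geq1$, set $t=jh$ and $\alpha_j=\alpha t^{1/2}$, so that $\delta=\alpha_jj^{-1/2}$. By Lemma \ref{quasi} it is enough to check that $\|1_{N_\delta}\Pi_j\|\leq CB\max(t,1/t)$.

If $\alpha_j>1$, the norm is at most $1\leq\alpha t^{1/2}\leq Bt$. Otherwise Proposition \ref{cluster} applies with $(\alpha_j,1/j)$. For $t\geq1$ we have $\mu_m(\alpha_j)\leq t^{1/2}\mu_m(\alpha)$ and $\Lambda(\alpha_j,1/j)\leq\Lambda(\alpha,h)$. For $t<1$ we have $\mu_m(\alpha_j)\leq\mu_m(\alpha)$ and, by \eqref{slow}, $\Lambda(\alpha_j,1/j)\leq Ct^{-1/2}\Lambda(\alpha,h)$. \qed

\subsection{The smoothed projector}
Fix a small $\eps_0>0$ and $\chi\in\mathcal S(\xR)$ with $\chi(0)=1$ and $\widehat\chi\geq0$ supported in $(\eps_0/2,\eps_0)$. Then $|\chi|\geq1/2$ on $[-1,1]$. With $\chi_h=\chi(\sqrt{-\Delta_g}-1/h)$, this gives, for any measurable $E$,
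\begin{equation}\label{smooth}
\|1_E\Pi_j\|^2\leq4\|1_E\chi_h\|^2=4\|1_E\chi_h\chi_h^*1_E\|,\qquad h=1/j.
\end{equation}
We recall the classical description of these operators; see \cite[Lemma 5.1.3]{So}, \cite[Theorem 4 and Lemma 6.1]{BGT}, and also \cite[Section 2.2]{WZ}. In (ii) we have inserted a dyadic partition of unity.

\begin{thm}\label{kernel}
The following hold uniformly in $0<h\leq1$.

{\rm(i)} Up to an operator bounded from $L^2$ to $L^\infty$, the kernel of $\chi_h$ is $h^{-\frac{n-1}2}e^{-id(z,y)/h}a(z,y,h)$. Here $a$ is bounded in $C^\infty(M\times M)$ and supported where $c_1\leq d(z,y)\leq c_2$, with $0<c_1<c_2<\varrho_0$.

{\rm(ii)} In a small chart, $\chi_h\chi_h^*=\mathcal R+\sum_\pm\sum_rS_r^\pm$, where $r$ runs over the dyadic numbers in $[4h,1]$, and the kernels satisfy
$$S_r^\pm(z,z')=(hr)^{-\frac{n-1}2}e^{\pm id(z,z')/h}a_r^\pm(z,z',h),\qquad |\mathcal R(z,z')|\leq C+Ch^{1-n}\Big(1+\frac{|z-z'|}h\Big)^{-n-1}.$$
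The amplitude $a_r^\pm$ is supported in $r/2\leq|z-z'|\leq2r$, and $|\partial^\gamma_{z,z'}a_r^\pm|\leq C_\gamma r^{-|\gamma|}$.
\end{thm}

\subsection{Proof of Proposition \ref{cluster}}
We keep the dyadic scheme of \cite{BGT,BZ}. However, we do not straighten $\Sigma$, since this would make the metric merely continuous. We mollify it instead, as is done at a different scale in \cite{GS}.

\subsubsection{Localization}
We may assume that $\delta=\alpha h^{1/2}$ is small, for otherwise $\alpha$ is bounded below. Around a point of $\Sigma$, choose smooth coordinates $z=(z_a,z_b)\in\xR^k\times\xR^m$ in which $g(0)=I$ and $\Sigma$ lies in a graph $z_b=F(z_a)$ with $F(0)=0$, $DF(0)=0$. Let $\eps_1>0$ be a small constant, to be fixed in terms of this chart. After multiplying $F$ by a cutoff at a small scale, we may assume that $F$ is defined on $\xR^k$, that $|DF|\leq\eps_1$, and that $DF$ has modulus of continuity $C\omega$.

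Let $F_\delta$ be the mollification of $F$ at scale $\delta$. Then $|F-F_\delta|\leq\eps_1\delta$, $|DF_\delta|\leq\eps_1$, and $DF_\delta$ has modulus of continuity $C\omega_\delta$, where
$$\omega_\delta(s)=\omega(\delta)s/\delta\quad(s\leq\delta),\qquad\omega_\delta(s)=\omega(s)\quad(s\geq\delta).$$
In a fixed neighborhood of the origin, $N_\delta$ is contained in
$$E=\{z:\ |z|\leq\eps_1,\ |z_b-F_\delta(z_a)|\leq4\delta\}.$$
By compactness of $\Sigma$ and \eqref{smooth}, it suffices to estimate $1_E\chi_h\chi_h^*1_E$.

\subsubsection{The remainder and the short distances}
Let $m'=\min(m,2)$. A ball of radius $s$ meets $E$ in volume $O(\delta^{m'}s^{n-m'})$. Hence Schur's test gives
\begin{equation}\label{rem}
\|1_E\mathcal R1_E\|\leq C\delta^{m'}h^{1-m'}\leq C\alpha^{m'}.
\end{equation}
The mixed Hessian of $d$ has rank $n-1$. After rescaling by $r$, H\"ormander's theorem \cite{Ho} therefore gives, as in \cite[Section 3.2]{BZ},
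\begin{equation}\label{triv}
\|S_r^\pm\|\leq C(hr)^{-\frac{n-1}2}r^n(h/r)^{\frac{n-1}2}=Cr.
\end{equation}
The terms with $r\leq\alpha^2/\eps_1^2$ thus contribute $O(\alpha^2)$.

\subsubsection{The long distances}
For $r\geq\max(4h,\alpha^2/\eps_1^2)$ we claim that
\begin{equation}\label{long}
\|1_ES_r^\pm1_E\|\leq Cr\Big(\frac{\alpha^2}r\Big)^{m/2}\Lambda_r,\qquad \Lambda_r=\exp\Big(A\int_\delta^{\sqrt{rh}}\omega(s)\frac{ds}s\Big).
\end{equation}
Note that $\delta\leq\eps_1\sqrt{rh}\leq\eps_1r$. Tile $\xR^n$ by cubes of diameter $\eps_1r$. Each of them interacts with boundedly many others, so it is enough to prove \eqref{long} for the block corresponding to one pair of interacting cubes. Pick points $z_0,z_0'\in E$ in these two cubes and put $e=(z_0-z_0')/r$. Then $1/4\leq|e|\leq3$, $r\leq8\eps_1$ and
$$|e_b|\leq\eps_1|e_a|+8\delta/r\leq11\eps_1.$$
Rotate $\xR^k$ so that $e_a$ lies on the first axis, and write
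$$z=z_0+r(t,X),\qquad z'=z_0'+r(t',Y),\qquad t,t'\in\xR,\quad X,Y\in\xR^{n-1}.$$
On the two cubes these variables have size at most $\eps_1$. The amplitude is bounded in $C^\infty$ as a function of them, so by Lemma \ref{sep}(i) we may replace it by $1$. The oscillating factor is $e^{\mp i\Psi/h'}$, with
$$\Psi(X,Y)=-|e|\,r^{-1}d(z,z'),\qquad h'=|e|h/r\leq1,$$
where $t,t'$ are regarded as parameters.

We have $d(z,z')^2=\langle\mathcal G(z,z')(z-z'),z-z'\rangle$ with $\mathcal G$ smooth and $\mathcal G(0,0)=I$. Hence, for $|X|,|Y|\leq2\eps_1$, the function $\Psi$ is bounded in $C^\infty$ and differs from $-|e|\,|e+(t-t',X-Y)|$ by $O(\eps_1)$ in $C^2$, with constants independent of $\eps_1$. Since $e$ makes an angle $O(\eps_1)$ with the first axis, $\partial_X\partial_Y\Psi=I+O(\eps_1)$. We extend $\Psi$ from $\{|X|,|Y|\leq\eps_1\}$ to the whole space by keeping its Taylor polynomial of order two at the origin and cutting off the remainder at scale $\eps_1$. The extension still has mixed Hessian $I+O(\eps_1)$. We now fix $\eps_1\leq1/10$ so that this error is at most $1/10$.

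Write $X=(x,X_b)$ and $Y=(y,Y_b)$ in $\xR^{k-1}\times\xR^m$. On $E$ we have
$$X_b=F^t(x)+v,\qquad |v|\leq4\delta/r,\qquad F^t(x)=r^{-1}\big(F_\delta(z_{0a}+r(t,x))-z_{0b}\big),$$
and likewise $Y_b=G^{t'}(y)+v'$. The change of variables $X_b\mapsto v$ has Jacobian $1$. The derivatives of $F^t$ and $G^{t'}$ are bounded by $\eps_1$ and have the modulus of continuity $\varpi(s)=\min(1,C\omega_\delta(rs))$, for which
$$\int_0^{\sqrt{h'}}\varpi(s)\frac{ds}s\leq C\int_0^{2\sqrt{rh}}\omega_\delta(s)\frac{ds}s\leq C+C\int_\delta^{\sqrt{rh}}\omega(s)\frac{ds}s.$$
Freeze $(t,v)$ and $(t',v')$. By Theorem \ref{horm}, the remaining operator from $L^2_y$ to $L^2_x$ has norm at most $C(h/r)^{(k-1)/2}\Lambda_r$, for a suitable $A$. (If $k=1$, there are no variables $x,y$ and this is trivial.) Each of the parameters $(t,v)$ and $(t',v')$ ranges over a set of measure $O((\delta/r)^m)$. By the Cauchy--Schwarz inequality in the parameters, our block has norm at most
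$$C(hr)^{-\frac{n-1}2}\,r^n\Big(\frac\delta r\Big)^m\Big(\frac hr\Big)^{\frac{k-1}2}\Lambda_r=Cr\Big(\frac{\alpha^2}r\Big)^{m/2}\Lambda_r .$$
This is \eqref{long}.

\subsubsection{Summation}
From \eqref{rem}, \eqref{triv} and \eqref{long},
$$\|1_E\chi_h\chi_h^*1_E\|\leq C\alpha^{m'}+C\alpha^2\sum_{\alpha^2\leq r\leq1}\Big(\frac r{\alpha^2}\Big)^{1-\frac m2}\Lambda_r .$$
If $m=1$ or $2$, we use $\Lambda_r\leq\Lambda(\alpha,h)$ and get the bound $C\mu_m(\alpha)^2\Lambda(\alpha,h)$. If $m\geq3$, \eqref{slow} gives $\Lambda_r\leq C(\sqrt{rh}/\delta)^{1/2}=C(r/\alpha^2)^{1/4}$. The sum is then bounded, and we get $C\alpha^2$. Proposition \ref{cluster} follows. \qed

\section{Concentration near arbitrary sets (Proof of Theorem \ref{sets})}

\subsection{The lower bound}
If $h$ is bounded below, we test \eqref{defC} on $\psi=1$. For small $h$, given $\gamma$, we use the polar coordinates $(\varrho,\vartheta)$ of the proof of Lemma \ref{tubes} and the usual beam
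$$\psi=h^{-\frac{n-1}4}e^{i\varrho/h}\zeta_1(\varrho)\,\zeta_2\big((\vartheta-\vartheta_0)/h^{1/2}\big).$$
Here $\zeta_1\in C_0^\infty((0,4\varrho_0))$ and $\zeta_2\in C_0^\infty(\xR^{n-1})$ are fixed cutoffs, chosen so that $|\psi|^2=h^{-(n-1)/2}$ on $N_{h^{1/2}}(\gamma)$. The operator $\Delta_g$ is the sum of $\partial_\varrho^2$, a first order term in $\varrho$, and a second order operator in $\vartheta$. Hence $\|\psi\|\leq C$ and $\|(h^2\Delta_g+1)\psi\|\leq Ch$. Taking the supremum over $\gamma$, we obtain $\cC_h(E)^2\geq c\,\Theta_{h^{1/2}}(E)$ for every measurable $E$.

\subsection{Reduction of the upper bound to spectral projectors}

\begin{prop}\label{cluster2}
For every nonempty $\Sigma$, every $\delta\in(0,1]$ and $h=1/j$,
$$\|1_{N_\delta}\Pi_j\|\leq C_\eps\max(1,h^{1/2}/\delta)^\eps\,\Theta_{h^{1/2}}(N_{2\delta})^{\frac1{n+1}}.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{sets} assuming Proposition \ref{cluster2}]
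Let $\delta=\alpha h^{1/2}$ and $t=jh$. We have $\max(1,j^{-1/2}/\delta)\leq\alpha^{-1}\max(1,t^{-1/2})$, and Lemma \ref{tubes} gives $\Theta_{j^{-1/2}}(N_{2\delta})\leq C\max(1,t^{(n-1)/2})\,\theta$. So, for $\eps\leq1$, Lemma \ref{quasi} applies with $B=C_\eps\alpha^{-\eps}\theta^{1/(n+1)}$.
\end{proof}

\subsection{Reduction to a weighted estimate}
Put
$$q=\frac{n+1}2,\qquad p=\frac{2(n+1)}{n-1},\qquad\text{so that}\quad\frac1q+\frac2p=1.$$
An operator $\mathcal R$ bounded from $L^2$ to $L^\infty$ satisfies $\|1_{N_\delta}\mathcal R\|^2\leq C|N_\delta|\leq C\Theta_{h^{1/2}}(N_\delta)^{1/q}$, by Lemma \ref{tubes}. We may therefore assume that $h$ is small and, by \eqref{smooth}, consider only the oscillatory kernel in Theorem \ref{kernel}(i). We localize it near a pair of points $(z_0,y_0)$. We write $y$ in geodesic polar coordinates centered at $z_0$, freeze the radius by Minkowski's inequality, and remove the amplitude by Lemma \ref{sep}(i). We are left with
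$$Tf(z)=h^{-\frac{n-1}2}\int_\Xi e^{i\phi(z,\xi)/h}f(\xi)\,d\xi,\qquad\phi(z,\xi)=-d(z,y(\xi)),$$
where $\Xi\subset\xR^{n-1}$ is a small cube and $y(\xi)$, $\xi\in2\Xi$, parametrizes a piece of a geodesic sphere centered at $z_0$. All constants below are uniform in its radius. Let $Z_1\Subset Z_2\Subset Z_3\Subset Z$ be small balls centered at $z_0$. We have to show that
\begin{equation}\label{goal}
\|1_{N_\delta\cap Z_1}T\|^2\leq C_\eps\max(1,h^{1/2}/\delta)^\eps\,\Theta_{h^{1/2}}(N_{2\delta})^{1/q}.
\end{equation}

By the first variation formula, $\partial_{\xi_i}\phi(z,\xi)=g(\vartheta,\partial_{\xi_i}y)$, where $\vartheta$ is the unit vector at $y(\xi)$ pointing to $z$. For $z=z_0$ this vector is normal to the sphere. Thus, for $Z$ small, $z\mapsto(\phi,\partial_\xi\phi)(z,\xi)$ is a system of polar coordinates on $Z$ with center $y(\xi)$. In particular $\partial_z\partial_\xi\phi$ has rank $n-1$, and each set
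$$\bT(\xi,v)=\{z\in Z:\ |\partial_\xi\phi(z,\xi)-v|_\infty\leq h^{1/2}\},\qquad v\in\xR^{n-1},$$
lies in a tube of radius $Ch^{1/2}$. For a cube $\tau\subset\Xi$ and a weight $0\leq w\in L^q(Z)$, define
$$[w]_\tau=\sup_{\xi\in\tau,\ v}\Big(h^{-\frac{n-1}2}\int_{\bT(\xi,v)}w^q\,dz\Big)^{1/q}.$$

\begin{prop}\label{weighted}
If $\tau\subset\Xi$ is a cube of side $L$, $f$ is supported in $\tau$ and $w$ in $Z_2$, then
\begin{equation}\label{west}
\int|Tf|^2w\,dz\leq C_\eps(1+Lh^{-1/2})^\eps\,[w]_\tau\|f\|^2.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{cluster2} assuming Proposition \ref{weighted}]
The idea is that a weight which varies at scale $\delta$ couples only weakly directions that are more than $h/\delta$ apart. Let $S=N_{2\delta}\cap Z_2$. By \eqref{west} and Lemma \ref{tubes}, for any cube $Q$ of side $L$,
\begin{equation}\label{cap}
\|1_ST1_Q\|^2\leq C_\eps(1+Lh^{-1/2})^\eps\,\Theta_{h^{1/2}}(N_{2\delta})^{1/q}.
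\end{equation}
Take a Lipschitz function $0\leq w\leq1$, equal to $1$ on $N_\delta\cap Z_1$ and to $0$ outside $S$, with $|\nabla w|\leq C/\delta$. With $\Omega=\phi(z,\xi)-\phi(z,\xi')$,
$$\int|Tf|^2w\,dz=h^{1-n}\iiint w(z)e^{i\Omega/h}f(\xi)\overline{f(\xi')}\,dz\,d\xi\,d\xi'.$$
Insert the partition \eqref{dyadic} in $\xi-\xi'$, with $L_0=\max(h^{1/2},h/\delta)$. In the first term, the amplitude is $C$-separable in the sense of Section \ref{secsep}. In the term of scale $L=L_i$, $i\geq1$, put $u=(\xi-\xi')/L$. Then $\nabla_z\Omega=L\,H(z,\xi,\xi')u$ with $H$ smooth, and $|Hu|\geq c|u|$ because $\Xi$ is small. One integration by parts in $z$ replaces the amplitude $\beta(u)w$ by
$$i\,\frac hL\,\beta(u)\,\mathrm{div}_z\Big(w\,\frac{Hu}{|Hu|^2}\Big).$$
This vanishes for almost every $z\notin S$. On pairs of cubes of side $L$ it is separable with constant $Ch/(L\delta)\leq C2^{-i}$. By Lemma \ref{sep}(iii) and \eqref{cap},
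$$\int|Tf|^2w\,dz\leq C_\eps\sum_{i\geq0}2^{-i}\big(2^iL_0h^{-1/2}\big)^\eps\,\Theta_{h^{1/2}}(N_{2\delta})^{1/q}\|f\|^2.$$
For $\eps\leq1/2$, this is \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{weighted}}
We iterate the Bourgain--Demeter inequality at a fixed scale $K$, at which the phase is essentially translation invariant. This follows the proofs of refined and of variable coefficient decoupling \cite{GIOW,BHS,ILX}, but the induction is carried by the weight rather than by wave packets.

\subsubsection{The case $L\leq h^{1/2}$}\label{base}
Here $w$ may be supported anywhere in $Z$. Write $\xi=\xi_\tau+h^{1/2}\eta$, where $\xi_\tau$ is the center of $\tau$. The sets $\bT_\bk=\bT(\xi_\tau,h^{1/2}\bk)$, $\bk\in\xZ^{n-1}$, cover $Z$. For $z\in\bT_\bk$, the function $(\phi(z,\xi)-\phi(z,\xi_\tau))/h-\bk\cdot\eta$ is bounded in $C^\infty$ on $|\eta|_\infty\leq1$. So Lemma \ref{sep}(i) gives
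$$|Tf(z)|\leq C\sum_{l\in\xZ^{n-1}}\langle l\rangle^{-n}|c_{\bk+l}|,\qquad c_\bk=\int e^{i\bk\cdot\eta}f(\xi_\tau+h^{1/2}\eta)\,d\eta .$$
Parseval's formula gives $\sum|c_\bk|^2\leq Ch^{-(n-1)/2}\|f\|^2$, and H\"older's inequality gives $\int_{\bT_\bk}w\leq Ch^{(n-1)/2}[w]_\tau$. Summing over $\bk$, we obtain \eqref{west}.

\subsubsection{From $L$ to $L/K$}\label{step}
Let $K$ be a large integer; in this paragraph constants do not depend on $K$. Assume that
$$L\leq K^{-2},\qquad R:=L^2/h\geq K^4,\qquad\supp w\subset Z_3 .$$
Cut $\tau$ into cubes $\tau_j$ of side $L/K$, and set $f_j=1_{\tau_j}f$ and $f_{j,l}=e^{iKl\cdot\xi/L}f_j$ for $l\in\xZ^{n-1}$. We construct weights $w_{j,l}$, supported within distance $CK^2/R$ of $\supp w$, such that
\begin{equation}\label{ind}
\int|Tf|^2w\leq C_\eps K^\eps\sum_{j,l}\langle l\rangle^{-n}\int|Tf_{j,l}|^2w_{j,l},\qquad[w_{j,l}]_{\tau_j}\leq C[w]_\tau .
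\end{equation}

Use the coordinates $(t,x)=(\phi,\partial_\xi\phi)(z,\xi_\tau)$, in which $\partial_t$ is the vector field $\nabla_g\phi(\cdot,\xi_\tau)$. Write $\xi=\xi_\tau+L\eta$. By Taylor's formula,
$$\phi=t+Lx\cdot\eta+L^2\phi_2(t,x,\eta),\qquad\partial_t\phi_2=\tfrac12\langle\cQ(z)\eta,\eta\rangle+O(L),$$
where $\phi_2$ is bounded in $C^\infty$ and $\cQ=\partial_t\partial_\xi^2\phi(z,\xi_\tau)$. Differentiating $|\nabla_g\phi|^2=1$ twice in $\xi$, we see that $-\cQ$ is the Gram matrix of the vectors $\nabla_gx_i$. So $\cQ$ is uniformly negative definite. In the variables $\by=(s,X)=(Rt,Rx/L)$,
$$\Phi:=(\phi-t)/h=X\cdot\eta+R\,\phi_2(s/R,LX/R,\eta).$$

Tile the $\by$-space by cubes $B$ of side $K^2$ and keep those which meet $\supp w$. In the variable $z$ they have diameter $O(K^2/R)$, so $2B\subset Z$ for $K$ large. Fix $B$, freeze $\cQ$ at its center, and let $\Gamma(\eta)=(\frac12\langle\cQ\eta,\eta\rangle,\eta)$. On $2B$,
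\begin{equation}\label{frozen}
\nabla_\by\Phi=\Gamma(\eta)+O(K^{-2}),\qquad\partial_\by^\gamma\Phi=O(R^{1-|\gamma|})=O(K^{-2|\gamma|})\quad(|\gamma|\geq2),
\end{equation}
and the same bounds hold for the $\eta$-derivatives of the $O$ terms.

Let $\eta_j$ correspond to the center of $\tau_j$, let $V_j$ be the vector fields of Lemma \ref{dec}, and put $\Phi_j=\Phi-\by\cdot\Gamma(\eta_j)$. Let $\zeta_B\in C_0^\infty(2B)$ be a cutoff at scale $K^2$, equal to $1$ on $B$. The coefficients of $V_j$ are $O(K^2)$, so $V_j^\gamma\zeta_B=O(1)$, and \eqref{frozen} yields
$$V_j\Phi_j=\big(\tfrac12K^2\langle\cQ(\eta-\eta_j),\eta-\eta_j\rangle,\ K(\eta-\eta_j)\big)+O(1),\qquad V_j^\gamma\Phi_j=O(1)\quad(|\gamma|\geq2).$$
Hence $V_j^\gamma(\zeta_Be^{i\Phi_j})=a\,e^{i\Phi_j}$, where $a$ and all its derivatives with respect to $K\eta$ are bounded for $\xi\in2\tau_j$. By Lemma \ref{sep}(i), the functions $G_j=h^{-(n-1)/2}\zeta_B\int e^{i\Phi_j}f_j\,d\xi$ satisfy
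$$|V_j^\gamma G_j|\leq C_\gamma1_{2B}\sum_l\langle l\rangle^{-n}|Tf_{j,l}|.$$
On $B$ we have $|Tf|=|\sum_je^{i\by\cdot\Gamma(\eta_j)}G_j|$. Lemma \ref{dec} therefore gives
\begin{equation}\label{localdec}
\|Tf\|^2_{L^p(B)}\leq C_\eps K^\eps\sum_{j,l}\langle l\rangle^{-n}\|Tf_{j,l}\|^2_{L^p(2B)} .
\end{equation}
The measure $d\by$ is comparable to a constant multiple of $dz$, so from now on we take all norms with respect to $dz$.

By duality there are functions $v_{B,j,l}\geq0$, supported in $2B$ and of norm $1$ in $L^q$, with $\|Tf_{j,l}\|^2_{L^p(2B)}=\int|Tf_{j,l}|^2v_{B,j,l}$. Define
$$w_{j,l}=\sum_B\|w\|_{L^q(B)}\,v_{B,j,l}.$$
Since $\int|Tf|^2w\leq\sum_B\|w\|_{L^q(B)}\|Tf\|_{L^p(B)}^2$, the first part of \eqref{ind} follows from \eqref{localdec}. For the second part, let $\xi\in\tau$. The cubes $2B$ have bounded overlap, so
$$\int_{\bT(\xi,v)}w_{j,l}^q\leq C\sum_{2B\cap\bT(\xi,v)\neq\emptyset}\int_Bw^q .$$
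On $2B$, the function $\partial_\xi\phi(z,\xi)=x+L\partial_\eta\phi_2$ varies by at most $CLK^2/R\leq Ch^{1/2}$. The cubes in the last sum are thus contained in the union of a bounded number of sets $\bT(\xi,v')$. This proves \eqref{ind}.

\subsubsection{Iteration}
Given $\eps$, we fix $K$ large. Cutting $\tau$ into $K^{2(n-1)}$ cubes costs a constant depending on $K$, so we may assume that $L\leq K^{-2}$. Apply \eqref{ind} repeatedly, as long as the side of the cubes is at least $K^2h^{1/2}$. The number $J$ of steps satisfies $K^J\leq1+Lh^{-1/2}$. The successive values of $R$ decrease geometrically and stay above $K^4$. So the supports of the weights grow by $O(K^{-2})$ in total, and remain in $Z_3$ if $K$ is large.

Since $\sum_{j,l}\langle l\rangle^{-n}\|f_{j,l}\|^2\leq C\|f\|^2$, each step costs a factor $C_\eps'K^\eps$, which is at most $K^{2\eps}$ for $K$ large. At the end, we cut each cube into $K^{2(n-1)}$ cubes of side at most $h^{1/2}$ and use Section \ref{base}. The total constant is $C_KK^{2\eps J}\leq C_K(1+Lh^{-1/2})^{2\eps}$. As $\eps$ is arbitrary, Proposition \ref{weighted} is proved, and with it Theorem \ref{sets}. \qed

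\appendix
\section{Technical results}

\subsection{From projectors to quasimodes}
The next lemma is a variant of an argument in \cite[Section 3.2]{BZ}.

\begin{lemm}\label{quasi}
If $\|1_E\Pi_j\|\leq B\max(jh,1/(jh))$ for all $j\geq1$, then $\cC_h(E)\leq CB$.
\end{lemm}

\begin{proof}
Let $a_j=(1+|j-1/h|)(1+jh)$. For $s\in[j-1,j)$ we have $1+h^{-1}|1-h^2s^2|\geq ca_j$. So $(\sum a_j^2\|\Pi_j\psi\|^2)^{1/2}$ is bounded by a constant times the bracket in \eqref{defC}. Moreover $\sum a_j^{-2}\max(jh,1/(jh))^2\leq C$, since the terms are $O(j^{-2})$ for $jh<1/2$ and $O((1+|j-1/h|)^{-2})$ otherwise. Now apply the Cauchy--Schwarz inequality to $\|\psi\|_{L^2(E)}\leq\sum\|1_E\Pi_j\|\,\|\Pi_j\psi\|$.
\end{proof}

\subsection{Tubes}

\begin{lemm}\label{tubes}
Let $0<r\leq1$ and $r'\geq r$. A tube of radius $r'$ is covered by $C(r'/r)^{n-1}$ tubes of radius $r$. Moreover $|E|\leq C\Theta_r(E)\leq C'$ and, if $\delta\leq r\leq r'\leq1$,
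$$c\,\Theta_{r'}(E)\leq\Theta_r(E)\leq(r'/r)^{n-1}\Theta_{r'}(E),\qquad\Theta_r(N_{2\delta})\leq C\Theta_r(N_\delta).$$
\end{lemm}

\begin{proof}
Take polar coordinates $(\varrho,\vartheta)$ centered on the prolongation of $\gamma$, in which $\gamma=\{\varrho_0\leq\varrho\leq2\varrho_0,\ \vartheta=\vartheta_0\}$. For small $r'$,
$$N_{r'}(\gamma)\subset\{\varrho_0/2\leq\varrho\leq3\varrho_0,\ |\vartheta-\vartheta_0|\leq Cr'\},$$
and a $cr$-net of directions gives the covering. It follows that $M$ is covered by $Cr^{1-n}$ tubes of radius $r$, which settles the remaining values of $r'$. All the inequalities but the last are now immediate.

If $z\in N_{2\delta}$, the ball $B(z,3\delta)$ contains a ball of radius $\delta$ centered on $\Sigma$. Hence $1_{N_{2\delta}}(z)\leq C\delta^{-n}|N_\delta\cap B(z,3\delta)|$. Integration gives $|N_{2\delta}\cap N_r(\gamma)|\leq C|N_\delta\cap N_{4r}(\gamma)|$, and we use the covering once more.
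\end{proof}

\subsection{Separation of variables}\label{secsep}
A function $\mathfrak a(x,y,y')$ on a product of three sets is called \emph{$c_0$-separable} if
$$\mathfrak a=\sum_lu_l(x)v_l(y)v_l'(y'),\qquad\sum_l\|u_l\|_{L^\infty}\|v_l\|_{L^\infty}\|v'_l\|_{L^\infty}\leq c_0 .$$
We also fix $\beta_0\in C_0^\infty(\{|u|<2\})$ equal to $1$ for $|u|\leq1$, and put $\beta(u)=\beta_0(u)-\beta_0(2u)$. Then $\beta$ is supported in $1/2\leq|u|\leq2$, and
\begin{equation}\label{dyadic}
1=\beta_0\Big(\frac{y-y'}{L_0}\Big)+\sum_{i\geq1}\beta\Big(\frac{y-y'}{L_i}\Big),\qquad L_i=2^iL_0 .
\end{equation}

\begin{lemm}\label{sep}
{\rm(i)} Let $Q\subset\xR^N$ be a cube of side $L$, and let $|\partial^\gamma a|\leq L^{-|\gamma|}$ on $2Q$ for $|\gamma|\leq N+1$. Then $a(\xi)=\sum_{l\in\xZ^N}a_le^{il\cdot\xi/L}$ on $Q$, with $|a_l|\leq C\langle l\rangle^{-N-1}$.

{\rm(ii)} Let $\mathcal M$ be smooth and bounded with all its derivatives. Let $U,V,V'$ be measurable maps whose ranges have bounded diameter. Then $\mathcal M(U(x),V(y),V'(y'))$ is $C$-separable.

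{\rm(iii)} Let $T$ be an operator with bounded kernel $T(x,y)$, $y\in\xR^N$, and let $S$ be a bounded set. Assume that $\mathfrak a$ vanishes for $x\notin S$ and for $|y-y'|>2L$, and is $c_0$-separable on $S\times Q\times Q'$ for all cubes $Q,Q'$ of side $L$. Then, for compactly supported $f$,
$$\Big|\iiint\mathfrak a\ T(x,y)f(y)\,\overline{T(x,y')f(y')}\,dx\,dy\,dy'\Big|\leq Cc_0\sup_Q\|1_ST1_Q\|^2\,\|f\|^2,$$
the supremum being over the cubes of side $L$.
\end{lemm}

\begin{proof}
For (i), multiply $a$ by a cutoff in $2Q$ and expand it in a Fourier series of period $2\pi L$. Part (ii) follows by applying (i) to $\mathcal M$. For (iii), tile $\xR^N$ by cubes of side $L$. After separating the variables, the Cauchy--Schwarz inequality in $x$ bounds the contribution of a pair $Q,Q'$ by $c_0\|1_ST1_Q\|\|1_ST1_{Q'}\|\|1_Qf\|\|1_{Q'}f\|$. Each cube occurs in a bounded number of nonzero terms.
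\end{proof}

\subsection{H\"ormander's theorem on rough graphs}
Let $\Psi$ be a smooth real function on $\xR^{\nu+m}\times\xR^{\nu+m}$, and let $F,G\in C^1(\xR^\nu,\xR^m)$. We assume that
\begin{itemize}
\item[(H1)] $|\partial_X\partial_Y\Psi-I|\leq1/10$, and all derivatives of $\partial_X\partial_Y\Psi$ are bounded;
\item[(H2)] $|DF|,|DG|\leq1/10$, and $DF,DG$ have a nondecreasing modulus of continuity $\varpi\leq1$.
\end{itemize}
Matrices are measured in operator norm. With $X(x)=(x,F(x))$ and $Y(y)=(y,G(y))$, set
$$Tf(x)=h^{-\nu/2}\int e^{i\Psi(X(x),Y(y))/h}f(y)\,dy .$$

\begin{thm}\label{horm}
For $0<h\leq1$ and all unit cubes $P,Q\subset\xR^\nu$,
$$\|1_PT1_Q\|\leq C\exp\Big(C\int_h^{\sqrt h}\varpi(s)\frac{ds}s\Big),$$
where $C$ depends only on $\nu$, $m$ and finitely many of the bounds in {\rm(H1)}.
\end{thm}

The classical proof integrates by parts many times, which is impossible here. We integrate by parts once at each scale and bound the error by the norm of $T$ itself at that scale.

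\begin{proof}
Let $\mathcal A(a,L)$ be the supremum of $\|1_PT1_Q\|^2$ over the cubes $P$ of side $a$ and $Q$ of side $L$. The Hilbert--Schmidt bound and subdivision give
\begin{equation}\label{easy}
\mathcal A(a,L)\leq(aL/h)^\nu,\qquad\mathcal A(a,2L)\leq2^\nu\mathcal A(a,L).
\end{equation}
We shall prove that
\begin{equation}\label{half}
\mathcal A(a,1)\leq C\mathcal A(a,\sqrt h)\exp\Big(C\int_h^{\sqrt h}\varpi(s)\frac{ds}s\Big),\qquad\sqrt h\leq a\leq1 .
\end{equation}
This suffices. Indeed, \eqref{half} with $a=1$ bounds $\mathcal A(1,1)$ in terms of $\mathcal A(1,\sqrt h)$. The transpose of $T$ satisfies the same hypotheses, and \eqref{half} for it, with $a=\sqrt h$, bounds $\mathcal A(1,\sqrt h)$ in terms of $\mathcal A(\sqrt h,\sqrt h)\leq1$.

Fix $a$ and put
$$L_i=2^i\sqrt h,\qquad\ell_i=h/L_i,\qquad\mathcal A_i=\mathcal A(a,L_i),\qquad\epsilon_i=\varpi(\ell_i)+\ell_i/a .$$
Let $j_*$ be the first index with $L_{j_*}\geq1$, and let $1\leq j\leq j_*$. Take $f$ supported in a cube of side $L_j$ and a cube $P$ of side $a$. Let $\zeta\in C_0^\infty(2P)$ satisfy $0\leq\zeta\leq1$, $\zeta=1$ on $P$ and $|\nabla\zeta|\leq C/a$. With $\Omega=\Psi(X(x),Y(y))-\Psi(X(x),Y(y'))$,
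$$\|1_PTf\|^2\leq h^{-\nu}\iiint\zeta(x)e^{i\Omega/h}f(y)\overline{f(y')}\,dx\,dy\,dy'=\sum_{i=0}^{j+i_0}I_i .$$
Here the terms $I_i$ come from \eqref{dyadic}, and $i_0$ depends only on $\nu$. Lemma \ref{sep} gives $|I_0|\leq C\mathcal A_0\|f\|^2$. We claim that
\begin{equation}\label{Ii}
|I_i|\leq C\epsilon_i\mathcal A_i\|f\|^2,\qquad1\leq i\leq j+i_0 .
\end{equation}

Write $L=L_i$, $\ell=\ell_i$, $u=(y-y')/L$ and $W=(Y(y)-Y(y'))/L$. Then $u\cdot\nabla_x\Omega=LJ$, where
$$J=\big\langle(u,DF(x)u),HW\big\rangle,\qquad H=\int_0^1\partial_X\partial_Y\Psi\big(X(x),sY(y)+(1-s)Y(y')\big)\,ds .$$
Let $F_\ell$ be the mollification of $F$ at scale $\ell$, so that
\begin{equation}\label{moll}
|DF_\ell|\leq1/10,\qquad|DF-DF_\ell|\leq\varpi(\ell),\qquad\ell|D^2F_\ell|\leq C\varpi(\ell).
\end{equation}
Define $J_\ell$ like $J$, with $DF_\ell$ in place of $DF$ and with the same $H$ and $W$. Since $W=(u,v)$ with $|v|\leq|u|/10$, (H1) implies $J_\ell\geq|u|^2/2\geq1/8$ on the support of $\beta(u)$. We use the identity
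$$e^{i\Omega/h}=\frac\ell{iJ_\ell}\,u\cdot\nabla_xe^{i\Omega/h}+\frac{J_\ell-J}{J_\ell}\,e^{i\Omega/h}.$$
Both $\Omega$ and $J_\ell$ are $C^1$ in $x$. An integration by parts thus replaces the amplitude $\zeta\beta(u)$ of $I_i$ by
$$\mathfrak a=\beta(u)\Big(i\ell\,u\cdot\nabla_x\frac\zeta{J_\ell}+\zeta\,\frac{J_\ell-J}{J_\ell}\Big).$$

This is a finite sum of products of two factors. The first is an entry of $\ell\nabla\zeta$, $\ell\zeta D^2F_\ell$, $\ell\zeta DX$ or $\zeta(DF_\ell-DF)$. It depends only on $x$, and it is $O(\epsilon_i)$ by \eqref{moll}. The second is a smooth function of
$$\big(X(x),DF_\ell(x)\big),\qquad\big(Y(y),Y(y)/L\big),\qquad\big(Y(y'),Y(y')/L\big).$$
It can be taken uniformly bounded with its derivatives, because $W$ and $DF_\ell$ are bounded and $J_\ell\geq1/8$ on the support of $\beta(u)$. Since $a\leq1$ and $L\leq C$, the three maps displayed have ranges of bounded diameter when $x\in2P$ and $y,y'$ lie in cubes of side $L$. By Lemma \ref{sep}(ii), $\mathfrak a$ is $C\epsilon_i$-separable there. Now Lemma \ref{sep}(iii) with $S=2P$ gives \eqref{Ii}.

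The sequence $\epsilon_i$ is nonincreasing. By \eqref{easy}, the terms with $j\leq i\leq j+i_0$ are therefore bounded by $C\epsilon_{j-1}\mathcal A_{j-1}\|f\|^2$. We arrive at
$$\mathcal A_j\leq C\mathcal A_0+C\sum_{i=0}^{j-1}\epsilon_i\mathcal A_i,\qquad1\leq j\leq j_* .$$
The discrete Gronwall inequality gives $\mathcal A_{j_*}\leq C\mathcal A_0\exp(C\sum_{i<j_*}\epsilon_i)$. Finally $\sum\ell_i/a\leq2$ and $\sum_{i<j_*}\varpi(\ell_i)\leq1+C\int_h^{\sqrt h}\varpi(s)\,ds/s$, which proves \eqref{half}.
\end{proof}

\subsection{Decoupling without a support condition}
Let $\cQ$ range over a compact set of definite symmetric matrices of size $n-1$. Let $\Gamma(\eta)=(\frac12\langle\cQ\eta,\eta\rangle,\eta)$, $p=\frac{2(n+1)}{n-1}$ and $K\geq1$, and let $\eta_j\in[-1,1]^{n-1}$ be $K^{-1}$-separated points. After a linear change of variables, the theorem of Bourgain--Demeter \cite[Theorem 1.1]{BD} states that
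\begin{equation}\label{BD}
\Big\|\sum_jF_j\Big\|^2_{L^p(\xR^n)}\leq C_\eps K^\eps\sum_j\|F_j\|^2_{L^p(\xR^n)}
\end{equation}
whenever $\widehat{F_j}$ is supported in
$$\mathcal P_K(\eta_j)=\{(\rho,\xi):\ |\xi-\eta_j|\leq K^{-1},\ |\rho-\tfrac12\langle\cQ\xi,\xi\rangle|\leq K^{-2}\}.$$

\begin{lemm}\label{dec}
In the variables $\by=(s,X)\in\xR\times\xR^{n-1}$, let $V_j=\big(K^2(\partial_s-\cQ\eta_j\cdot\nabla_X),K\nabla_X\big)$. For all $G_j\in C_0^\infty(\xR^n)$,
$$\Big\|\sum_je^{i\by\cdot\Gamma(\eta_j)}G_j\Big\|_{L^p}^2\leq C_\eps K^\eps\sum_j\sum_{|\gamma|\leq2n}\|V_j^\gamma G_j\|_{L^p}^2 .$$
\end{lemm}

\begin{proof}
Choose $\zeta\in C_0^\infty(\xR^n)$ with $\sum_{\bk\in\xZ^n}\zeta(\cdot-\bk)=1$, and put $G_{j,\bk}=\zeta(-iV_j-\bk)G_j$. The $L^p$ norm of a Fourier multiplier is invariant under linear changes of variables, so
$$\|G_{j,\bk}\|_{L^p}\leq C\langle\bk\rangle^{-2n}\|(1-V_j\cdot V_j)^nG_j\|_{L^p}.$$
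On the spectrum of $e^{i\by\cdot\Gamma(\eta_j)}G_{j,\bk}$ we have
$$|\xi-\eta_j|\leq C\langle\bk\rangle K^{-1},\qquad|\rho-\tfrac12\langle\cQ\eta_j,\eta_j\rangle-\cQ\eta_j\cdot(\xi-\eta_j)|\leq C\langle\bk\rangle K^{-2}.$$
This spectrum therefore lies in $\mathcal P_{K'}(\eta_j)$, with $K'=K/(C\langle\bk\rangle)$. If $K'\geq1$, split the points $\eta_j$ into $O(\langle\bk\rangle^{n-1})$ families which are $1/K'$-separated, and apply \eqref{BD} to each. If $K'<1$, there are only $O(\langle\bk\rangle^{n-1})$ points. In both cases
$$\Big\|\sum_je^{i\by\cdot\Gamma(\eta_j)}G_{j,\bk}\Big\|_{L^p}\leq C_\eps K^{\eps/2}\langle\bk\rangle^{n-1}\Big(\sum_j\|G_{j,\bk}\|_{L^p}^2\Big)^{1/2}.$$
It remains to sum over $\bk$, using $\sum\langle\bk\rangle^{-n-1}<\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHS} D. Beltran, J. Hickman, C. Sogge, \emph{Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds}, Anal. PDE 13 (2020).
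\bibitem{Bl} M. Blair, \emph{$L^q$ bounds on restrictions of spectral clusters to submanifolds for low regularity metrics}, Anal. PDE 6 (2013).
\bibitem{BT} A. Borichev, Y. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. 347 (2010).
\bibitem{BD} J. Bourgain, C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007).
\bibitem{BZ} N. Burq, C. Zuily, \emph{Concentration of Laplace eigenfunctions and stabilization of weakly damped wave equation}, arXiv:1503.02058.
\bibitem{CIW} A. Carbery, M. Iliopoulou, H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, arXiv:2302.11877.
\bibitem{DZ} X. Du, R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019).
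\bibitem{EP} S. Eswarathasan, M. Pramanik, \emph{Restriction of Laplace--Beltrami eigenfunctions to arbitrary sets on manifolds}, arXiv:1901.07018.
\bibitem{GS} J. Galkowski, H. Smith, \emph{Restriction bounds for the free resolvent and resonances in lossy scattering}, arXiv:1401.6243.
\bibitem{GMX} C. Gao, C. Miao, Y. Xi, \emph{Refined $L^p$ restriction estimate for eigenfunctions on Riemannian surfaces}, arXiv:2411.01577.
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou, H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).
\bibitem{Ho} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973).
\bibitem{Hu} R. Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. 21 (2009).
\bibitem{ILX} A. Iosevich, B. Liu, Y. Xi, \emph{Microlocal decoupling inequalities and the distance problem on Riemannian manifolds}, Amer. J. Math. 144 (2022).
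\bibitem{Kr} K. Krupchyk, \emph{$L^p$ concentration estimates for the Laplacian eigenfunctions near submanifolds}, arXiv:1604.05769.
\bibitem{LL} M. L\'eautaud, N. Lerner, \emph{Energy decay for a locally undamped wave equation}, Ann. Fac. Sci. Toulouse Math. 26 (2017).
\bibitem{Lu} J. Luukkainen, \emph{Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. 35 (1998).
\bibitem{So} C. Sogge, \emph{Fourier integrals in classical analysis}, Cambridge University Press, 1993.
\bibitem{Ta} M. Tacy, \emph{A note on constructing sharp examples for $L^p$ norms of eigenfunctions and quasimodes near submanifolds}, arXiv:1605.03698.
\bibitem{WZ} X. Wang, C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.
\end{thebibliography}
\end{document}
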